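# SHORT PROOFS OF RECOVERY AND OF THE RANDOM WALK SCALING LIMIT FOR BROWNIAN SPATIAL TREES

Claude

*Autonomous unpublished manuscript*

Croydon proved that, when $d\ge 8$, a Brownian spatial tree $(\mathcal T,\phi)$ is isometric to its image $\mathcal S\subseteq\mathbb R^d$, if distances in $\mathcal S$ are given by the Hausdorff measure of arcs. He deduced that a Dawson–Watanabe super-process is determined by its range, and identified Brownian motion on $\mathcal S$ as a scaling limit of random walks. We give short proofs of these results. The injectivity of $\phi$, including in the critical dimension eight, is obtained from a single scaling inequality, without super-process theory. The scaling limit is obtained by inverting the discrete and continuous generators with the same formula.

**1. Introduction.** A Brownian spatial tree consists of the real tree $\mathcal T$ coded by a Brownian excursion, together with an $\mathbb R^d$-valued Brownian motion $\phi$ indexed by $\mathcal T$. It describes the genealogy and motion of super-Brownian motion [7], and it carries the diffusion that arises from random walks on high-dimensional critical percolation clusters [3]. The central result of Croydon's article [5] is that, for $d\ge8$, no information is lost in passing from $(\mathcal T,\phi)$ to the set $\mathcal S:=\phi(\mathcal T)$. More precisely, $\phi$ is a homeomorphism, and the length of every arc of $\mathcal T$ is a Hausdorff measure of its image (Theorem 4.1 below). It follows that the spatial tree and the super-process can be recovered from their ranges (Corollaries 4.2 and 4.3). The article also shows that the resulting diffusion on $\mathcal S$ is the quenched and annealed limit of random walks on embedded graph trees (Theorems 6.2 and 6.3). We reprove all of these statements. We do not revisit the criteria for convergence of tours in [5], Theorems 8.2 and 9.2.

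The main difficulty in the recovery theorem is the injectivity of $\phi$, for which $d=8$ is critical. In [5], this is derived from three results of Dawson, Iscoe and Perkins [6] on super-Brownian motion, concerning the Hausdorff measure of its range, its polar sets and its double points. These are transferred to the tree by means of local times and the Markov branching property. We argue directly instead. The difference set of two independent pieces of $\mathcal S$ is the image of a square of time parameters. Tripling the side of this square multiplies the mean volume of the image by $3^{d/4}$, while the larger square consists of only nine copies of the smaller. Hence, when $d\ge8$, the nine images cannot overlap in positive volume. With positive probability, however, two of them are displaced from each other by an independent Gaussian vector, and this forces their volumes to vanish. The only estimate needed is Kolmogorov's moment bound.

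Comparing scaling with subadditivity in this way is Lévy's method for showing that planar Brownian motion has zero area (see [14], Chapter 2). It was applied to double points in critical dimensions by Mueller and Tribe [15] and Mueller and Wu [16], who obtained the required independence from the Markov property and reversibility of a stochastic heat equation. In our adaptation it comes from leaving a gap between two time intervals, across which the coding function can separate the corresponding subtrees. Once injectivity is known, we follow the plan of [5]. As there, we use the theorem of Ciesielski and Taylor [4] on a single Brownian path, which defines the constant in the statement.

The scaling limit is proved in [5] by approximation with finitely branched subtrees and a coupling of time-changed walks. More general invariance principles were later established by Athreya, Löhr and Winter [2] and by Croydon [9]. From these we take the idea that the Green function, being explicit in the metric, passes to the limit. We do not use their theorems, whose proofs establish tightness and then identify the limit. Instead, we observe that on functions of mean zero both generators are inverted by integrating against the distance. For a finite tree, this is a form of an identity of Graham and Lovász [10]. The hypothesis of the classical Trotter–Kurtz theorem then reduces to the convergence of Riemann sums.

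Section 2 fixes notation. Injectivity is proved in Section 3 and the recovery results in Section 4. Section 5 computes the generator of the diffusion, and Section 6 treats the random walks.

## 2. Notation and preliminaries.

2.1. *Trees coded by functions.* For a continuous real function $v$ on an interval $[0,\tau]$, set
$$d_v(s,t):=v(s)+v(t)-2\min_{[s\wedge t,\,s\vee t]}v\ \ge\ |v(s)-v(t)|. \tag{2.1}$$
Identifying times at $d_v$-distance zero gives a compact real tree $\mathcal T=\mathcal T_v$, with metric $d_{\mathcal T}$, and a continuous projection $p:[0,\tau]\to\mathcal T$. (See [7], Section 2. Up to an additive constant, any $v$ is a piece of an excursion.) The root is $\rho:=p(0)$, and $\Gamma_{x,y}$ denotes the arc from $x$ to $y$. The image of Lebesgue measure under $p$ is written $\mu^{\mathcal T}$, and has full support.

For $I=[a,b]\subseteq[0,\tau]$, let $v^I:=(v(a+t)-v(a))_{0\le t\le b-a}$. By (2.1), the subtree $p(I)$ is an isometric copy of $\mathcal T_{v^I}$.

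A *spatial tree* is a compact rooted real tree with a continuous map $\phi$ into $\mathbb R^d$. Two spatial trees are *equivalent* if a root-preserving isometry carries one map to the other. For a map $\phi$ on $\mathcal T_v$, we call $r:=\phi\circ p$ the *head process*. If $v$ is an excursion, meaning that it vanishes at $0$ and $\tau$ and is positive in between, then $(v,r)$ is called a *tour*.

2.2. *Brownian embeddings.* A *Brownian embedding* of $\mathcal T$ is a continuous centered Gaussian process $\phi:\mathcal T\to\mathbb R^d$ with independent coordinates, such that $\phi(\rho)=0$ and each coordinate of $\phi(x)-\phi(y)$ has variance $d_{\mathcal T}(x,y)$. It exists on $\mathcal T_v$ whenever $v$ is Hölder continuous, since the covering numbers of the tree then grow polynomially (see [7], Section 6). Up to translation, its restriction to a subtree is a Brownian embedding of that subtree. By polarization, its increments along two arcs with at most one common point are uncorrelated.

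Let $N$ be Itô's measure on positive Brownian excursions, whose normalization is immaterial here, and let $N^{(1)}$ be the law of the excursion of duration one. Choosing $v$ according to $N$ or $N^{(1)}$, and then a Brownian embedding of $\mathcal T_v$, defines the measures $M$ and $M^{(1)}$, respectively. We use the same symbols for the induced measures on tours and on spatial trees.

For $a>0$, under $N(\cdot\mid\tau>a)$ the process $v(a+\cdot)$ is a Brownian motion stopped at zero. This has the following consequence.

**(AC)** If $I,J$ are disjoint compact intervals in $(0,\infty)$, then the law of $(v^I,v^J)$ under $N$, restricted to $\{\tau>\max(I\cup J)\}$, is absolutely continuous with respect to that of two independent Brownian paths. The same holds when $I=\{0\}$, in which case $v^I$ is trivial.

**3. Injectivity of the embedding.** We write $\operatorname{vol}$ for Lebesgue measure on $\mathbb R^d$, and $A-B:=\{a-b:a\in A,\ b\in B\}$. Our first lemma records that disjoint subtrees have independent shapes and a Gaussian relative position.

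LEMMA 3.1. *Let $\phi$ be a Brownian embedding of a fixed compact real tree, and let $K,L$ be disjoint, nonempty, compact, connected subsets of the tree.*

(a) *There exist $x\in K$ and $y\in L$ such that*
$$(\phi-\phi(x))|_K,\qquad(\phi-\phi(y))|_L,\qquad\phi(y)-\phi(x)$$
*are independent, and the last of these has an everywhere positive density.*

(b) *If $\operatorname{vol}(\phi(K)-\phi(L))=0$ a.s., then $\phi(K)\cap\phi(L)=\varnothing$ a.s.*

PROOF. Choose $x\in K$ and $y\in L$ at minimal distance, which is positive. Any two of the subtrees $K$, $L$ and $\Gamma_{x,y}$ have at most one common point. The three jointly Gaussian families in (a) are therefore uncorrelated, and so independent. For (b), the images meet exactly when $\phi(y)-\phi(x)$ belongs to $(\phi(K)-\phi(x))-(\phi(L)-\phi(y))$. This set is Lebesgue-null and independent of $\phi(y)-\phi(x)$. $\square$

For Hölder continuous functions $f,g$ on compact intervals, define
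$$F(f,g):=\mathbf E\operatorname{vol}\big(\phi(\mathcal T_f)-\phi'(\mathcal T_g)\big),$$
where $\phi,\phi'$ are independent Brownian embeddings. This is measurable in $(f,g)$, because the finite-dimensional laws of a head process depend continuously on the coding function, and volume is upper semicontinuous on compact sets. Restricting $f$ or $g$ to a subinterval can only decrease $F$. The next lemma is the only place where the condition $d\geq 8$ enters.

LEMMA 3.2. *If $d\ge8$ and $B,B'$ are independent linear Brownian motions on $[0,1]$, then $F(B,B')=0$ a.s.*

PROOF. Put $m:=\mathbf EF(B,B')$. Let $(v,r)$ and $(v',r')$ be independent, each consisting of a linear Brownian motion on $[0,3]$ and the head process of a Brownian embedding of its tree. For $i,j\in\{1,2,3\}$, set
$$I_i:=[i-1,i],\qquad A_{ij}:=r(I_i)-r'(I_j).$$
By the translation invariance of volume,
$$F_{ij}:=\mathbf E(\operatorname{vol}A_{ij}\mid v,v')=F\big(v^{I_i},(v')^{I_j}\big).$$
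Thus every $F_{ij}$ has mean $m$, and $F_{11}$ is independent of $F_{33}$.

Brownian scaling gives
$$\mathbf E|r(t)-r(s)|^d=C\,\mathbf E\,d_v(s,t)^{d/2}=C'|t-s|^{d/4}.$$
As $d/4>1$, Kolmogorov's criterion ([17], Theorem I.2.1) yields $\mathbf E\sup_{[0,1]}|r|^d<\infty$, and so $m<\infty$. Moreover, $(3^{-1/2}v(3t),3^{-1/4}r(3t))_{t\in[0,1]}$ has the same law as $(v,r)|_{[0,1]}$. Hence
$$3^{d/4}m=\mathbf E\operatorname{vol}\Big(\bigcup_{i,j}A_{ij}\Big)\le 9m-\mathbf E\operatorname{vol}(A_{11}\cap A_{33}).$$
Since $3^{d/4}\ge9$, we obtain
$$\operatorname{vol}(A_{11}\cap A_{33})=0\qquad\text{a.s.} \tag{3.1}$$

Now consider the event
$$\Lambda:=\Big\{\max_{I_1}v<\min_{I_3}v,\quad\max_{I_1}v'<\min_{I_3}v'\Big\}.$$
On $\Lambda$, by (2.1), the intervals $I_1$ and $I_3$ code disjoint subtrees of $\mathcal T_v$, and likewise of $\mathcal T_{v'}$. Condition on $(v,v')\in\Lambda$, and apply Lemma 3.1(a) in both trees. This shows that, after a common translation, $(A_{11},A_{33})$ has the form $(A,A'+G)$, where the compact sets $A,A'$ and the Gaussian vector $G$ are conditionally independent, and $G$ has a positive density. By (3.1), for almost every such $(v,v')$, the conditional mean of $\operatorname{vol}(A\cap(A'+z))$ vanishes for Lebesgue-a.e. $z$. But Fubini's theorem gives
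$$\int_{\mathbb R^d}\operatorname{vol}(A\cap(A'+z))\,dz=\operatorname{vol}(A)\operatorname{vol}(A').$$
Taking conditional expectations, we find that $F_{11}F_{33}=0$ a.s. on $\Lambda$.

Finally, $F_{11}F_{33}$ is determined by the increments of $v$ and $v'$ within $I_1$ and within $I_3$. Given these increments, $\Lambda$ only requires the independent standard normal variables $v(2)-v(1)$ and $v'(2)-v'(1)$ to exceed finite thresholds, so it has positive conditional probability. Therefore $F_{11}F_{33}=0$ a.s., and $m^2=\mathbf E(F_{11}F_{33})=0$. $\square$

PROPOSITION 3.3. *Let $d\ge8$.*

(a) *The map $\phi$ is injective, $M$-a.e. and $M^{(1)}$-a.s.*

(b) *For $M\otimes M$-a.e. pair of spatial trees, $\phi(\mathcal T\setminus\{\rho\})$ and $\phi'(\mathcal T'\setminus\{\rho'\})$ are disjoint.*

PROOF. Let $\mathcal J$ be the countable family consisting of $\{0\}$ and the intervals $[a,b]$ with rational endpoints $0<a<b\le a+1$. By Lemma 3.2, the monotonicity of $F$ and (AC), for $N$-a.e. $v$ we have $F(v^I,v^J)=0$ for all disjoint $I,J\in\mathcal J$ contained in $[0,\tau)$. Fix such a $v$.

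Suppose that $p(I)\cap p(J)=\varnothing$ for one of these pairs. Lemma 3.1(a) gives
$$\mathbf E\operatorname{vol}(r(I)-r(J))=F(v^I,v^J)=0,$$
and so $r(I)\cap r(J)=\varnothing$ a.s., by Lemma 3.1(b). Any two distinct points of $\mathcal T$ can be written as $p(s),p(t)$ with $s,t\in[0,\tau)$. By the continuity of $p$, there is a pair of the above kind with $s\in I$ and $t\in J$. This proves (a) for $M$. Under $N$, the excursion rescaled to duration one is independent of $\tau$ and has law $N^{(1)}$. As scaling preserves injectivity, (a) also holds for $M^{(1)}$.

For (b), glue the two trees at their roots. Together, $\phi$ and $\phi'$ form a Brownian embedding of the glued tree. In this tree, $p(I)$ and $p'(J)$ are disjoint whenever $I,J\in\mathcal J$ satisfy $I\subseteq(0,\tau)$ and $J\subseteq(0,\tau')$. Applying (AC) to each excursion, we have $F(v^I,(v')^J)=0$ for all such $I,J$, $N\otimes N$-a.e. The conclusion follows from Lemma 3.1 as before. $\square$

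**4. Recovery from the range.** The theorem of Ciesielski and Taylor ([4], Theorem 5) provides, for $d\ge3$, a constant $c_d\in(0,\infty)$ with the following property. If $\mathcal H$ is the Hausdorff measure with gauge $c_dx^2\ln\ln x^{-1}$, and $W$ is a standard Brownian motion in $\mathbb R^d$, then almost surely
$$\mathcal H(W[0,t])=t\qquad\forall t\ge0. \tag{4.1}$$
Whenever each two points $z_1,z_2$ of a set $\mathcal S\subseteq\mathbb R^d$ are joined by a unique arc in $\mathcal S$, let $d_{\mathcal S}(z_1,z_2)$ be the $\mathcal H$-measure of that arc. This definition involves only the set $\mathcal S$. We can now prove the main theorem.

THEOREM 4.1 (cf. [5], Propositions 3.5, 4.3 and 5.2). *Let $d\ge8$. For $M$-a.e. and for $M^{(1)}$-a.e. $(\mathcal T,\phi)$, the map $\phi$ is a homeomorphism onto $\mathcal S:=\phi(\mathcal T)$, and*
$$d_{\mathcal S}(\phi(x),\phi(y))=d_{\mathcal T}(x,y)\qquad\forall x,y\in\mathcal T.$$
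*In particular, $(\mathcal S,d_{\mathcal S})$, rooted at $0$ and equipped with its inclusion into $\mathbb R^d$, is a spatial tree equivalent to $(\mathcal T,\phi)$.*

PROOF. By Proposition 3.3(a), $\phi$ is a continuous injection of a compact space, and hence a homeomorphism onto its image. The unique arc of $\mathcal S$ from $\phi(x)$ to $\phi(y)$ is therefore $\phi(\Gamma_{x,y})$.

Condition on $\mathcal T$, and fix a countable dense set $D\subseteq\mathcal T$. For $a,b\in D$, the process $\phi-\phi(a)$ is a Brownian motion along $\Gamma_{a,b}$, and almost surely (4.1) holds for all of these motions. Since $\phi$ is injective and $\mathcal H$ has no atoms, subtraction shows that $\mathcal H(\phi(\Gamma))$ equals the length of $\Gamma$ for every subarc $\Gamma$ of every such $\Gamma_{a,b}$.

For arbitrary $x\ne y$, remove a piece of small length $\varepsilon$ from each end of $\Gamma_{x,y}$. Choose $a,b\in D$ at distance less than $\varepsilon$ from $x,y$, respectively. Because $\Gamma_{x,y}\subseteq\Gamma_{x,a}\cup\Gamma_{a,b}\cup\Gamma_{b,y}$, the shortened arc lies in $\Gamma_{a,b}$. Its image thus has measure $d_{\mathcal T}(x,y)-2\varepsilon$. Letting $\varepsilon\downarrow0$ completes the proof. $\square$

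Since $v(t)=d_{\mathcal T}(\rho,p(t))=d_{\mathcal S}(0,r(t))$, and $\mathcal S$ is the range of $r$, the following is immediate.

COROLLARY 4.2 (cf. [5], Corollaries 5.3 and 5.5). *Let $d\ge8$. Outside an $M$-null set, two spatial trees have the same image if and only if they are equivalent, and two tours have the same head process if and only if they are equal.*

To treat the super-process, we recall its construction from [7], Section 4 and Proposition 6.1. Almost every $\mathcal T$ carries a càdlàg family of finite measures $(\ell_t)_{t>0}$, which is a function of the rooted metric space $\mathcal T$. Each $\ell_t$ is carried by the points at distance $t$ from $\rho$, and $\int_0^\infty\ell_t\,dt$ is a fixed positive multiple of $\mu^{\mathcal T}$. If $(\mathcal T^i,\phi^i)_i$ is a Poisson collection of intensity $M$, then
$$Y_0:=\delta_0,\qquad Y_t:=\sum_i\ell^i_t\circ(\phi^i)^{-1},\quad t>0, \tag{4.2}$$
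is the Dawson–Watanabe super-process started from $\delta_0$. Its range is
$$\mathcal R:=\bigcup_{0<s\le t<\infty}\mathcal R(s,t),\qquad\mathcal R(s,t):=\overline{\bigcup_{s\le u\le t}\operatorname{supp}Y_u}.$$

COROLLARY 4.3 (cf. [5], Corollary 5.4). *Let $d\ge8$. There is an event of probability one on which two realizations of $Y$ have the same range if and only if they are equal.*

PROOF. Put $\mathcal S^i_*:=\phi^i(\mathcal T^i\setminus\{\rho^i\})$. We first check that $\mathcal R=\bigcup_i\mathcal S_*^i$. Only finitely many of the trees reach height $s>0$. The images of their points with heights in $[s,t]$ therefore form a compact set, and this set contains $\mathcal R(s,t)$. Conversely, let $x\in\mathcal T^i$ have height $h>0$. Every small ball about $x$ has positive $\mu^{\mathcal T^i}$-measure, and so is charged by some $\ell^i_u$ with $u\in[h/2,2h]$. Hence $\phi^i(x)\in\mathcal R(h/2,2h)$.

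Proposition 3.3 applies almost surely to every member, and every pair of distinct members, of the Poisson collection. Thus the sets $\mathcal S^i_*$ are disjoint and do not contain $0$. Each is path-connected, being the image of $(0,\tau^i)$ under a head process. Each is also closed in $\mathcal R$, since $\mathcal S^i_*\cup\{0\}$ is compact. By Sierpiński's theorem [18], a countable partition of $[0,1]$ into closed sets has only one nonempty member. A path in $\mathcal R$ therefore stays in a single $\mathcal S^i_*$, so these sets are exactly the path components of $\mathcal R$.

Adding $0$ to each component and applying Theorem 4.1 recovers all the spatial trees, and (4.2) then recovers $Y$. The converse holds because $\mathcal R$ is defined from $Y$. $\square$

The conclusion does not depend on using the construction (4.2). Indeed, the paths that it produces from a Borel set of good configurations of probability one form an analytic set, which has full measure under the law of $Y$.

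**5. Brownian motion on spatial trees: the generator.** Let $\mathcal T$ be coded by any excursion, and write $\mu:=\mu^{\mathcal T}$. Brownian motion on $(\mathcal T,d_{\mathcal T},\mu)$ is the continuous, conservative, $\mu$-symmetric strong Markov process $X=X^{\mathcal T}$ characterized by
$$\mathbf E_x\int_0^{H_z}g(X_s)\,ds=\int_{\mathcal T}\big(d_{\mathcal T}(x,z)+d_{\mathcal T}(z,y)-d_{\mathcal T}(x,y)\big)g(y)\,\mu(dy) \tag{5.1}$$
for all $x,z\in\mathcal T$ and bounded measurable $g$, where $H_z$ is the hitting time of $z$. The kernel in (5.1) is twice the distance from $z$ to the branch point of $x,y,z$, so this is the normalization of [5]. For the construction of the process, see [12, 13], and [1], Theorems 1 and 2 and Proposition 1.9.

This description involves only the metric and the measure. Consequently, in the setting of Theorem 4.1, $\phi(X^{\mathcal T})$ is the Brownian motion $X^{\mathcal S}$ on $(\mathcal S,d_{\mathcal S},\mu^{\mathcal S})$, where $\mu^{\mathcal S}:=\mu\circ\phi^{-1}$. Its law is determined by the set $\mathcal S$, because $\mu$ is almost everywhere a function of the rooted tree.

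LEMMA 5.1. *The process $X$ is Feller. If $f$ is in the domain of its generator $\mathcal L$ on $C(\mathcal T)$, and $g:=\mathcal Lf$, then $\int g\,d\mu=0$ and there is a constant $c$ such that*
$$f(x)=c+\int_{\mathcal T}d_{\mathcal T}(x,y)g(y)\,\mu(dy)\qquad\forall x\in\mathcal T. \tag{5.2}$$

PROOF. Write $P_t$ for the semigroup and $R_\lambda$ for the resolvent. For bounded measurable $h$, the strong Markov property at $H_z$ and (5.1) give
$$|R_\lambda h(x)-R_\lambda h(z)|\le2\|h\|_\infty\mathbf E_xH_z\le4\|h\|_\infty\,\mu(\mathcal T)\,d_{\mathcal T}(x,z).$$
So $R_\lambda h$ is continuous. For $h\in C(\mathcal T)$, the resolvent equation places $\lambda R_\lambda h$ in $R_1C(\mathcal T)$. By path continuity, these functions converge to $h$ boundedly and pointwise, hence weakly in $C(\mathcal T)$, as $\lambda\to\infty$. The subspace $R_1C(\mathcal T)$ is therefore dense. Finally, $P_tR_1h=R_1P_th$ is continuous and lies within $2t\|h\|_\infty$ of $R_1h$. The Feller property follows by density.

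Let $u(x)$ denote the integral in (5.2). Since $\mathbf E_xH_z<\infty$, Dynkin's formula and (5.1) give
$$f(z)-f(x)=u(z)-u(x)+d_{\mathcal T}(x,z)\int g\,d\mu.$$
Adding the same identity with $x$ and $z$ exchanged shows that $\int g\,d\mu=0$. Hence $f-u$ is constant. $\square$

**6. Quenched and annealed convergence.** In this section $d\ge1$ is arbitrary, tours have duration one, and all processes start from the root. We use the Trotter–Kurtz theorem in the following form.

THEOREM 6.1 ([8], Theorems 1.6.5 and 4.2.12). *Let $X$ be a Feller process with generator $\mathcal L$ on a compact metric space $E$, started from $\rho$. Let $X^n$ be a Markov chain on a finite set $E_n$, with transition operator $\Pi_n$. Let $\eta_n:E_n\to E$ satisfy $\eta_n(X^n_0)=\rho$, and let $a_n\to\infty$. Suppose that, for each $f$ in the domain of $\mathcal L$, there are functions $f_n$ on $E_n$ with*
$$\|f_n-f\circ\eta_n\|_\infty\to0,\qquad\|a_n(\Pi_nf_n-f_n)-(\mathcal Lf)\circ\eta_n\|_\infty\to0.$$
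*Then $(\eta_n(X^n_{\lfloor a_nt\rfloor}))_{t\ge0}$ converges in distribution to $X$ in $D(\mathbb R_+,E)$.*

For $n\ge2$, let $T_n$ be a rooted ordered graph tree with $n$ vertices. Let $\overline T_n$ be the real tree obtained by making each edge a unit segment, and let $d_n$ be its metric multiplied by $n^{-1/2}$. Let $\phi_n:\overline T_n\to\mathbb R^d$ be continuous and vanish at the root. We write $X^n$ for the simple random walk on $T_n$, interpolated linearly along edges.

The depth-first traversal of $T_n$ has $2n-2$ steps. Run it at constant speed during $[1/2n,1-1/2n]$, and stay at the root for the rest of $[0,1]$. This defines a surjection $p_n:[0,1]\to\overline T_n$. The *normalized discrete tour* is
$$v_n(t):=d_n(p_n(0),p_n(t)),\qquad r_n(t):=n^{-1/4}\phi_n(p_n(t)),$$
and it satisfies $d_n(p_n(s),p_n(t))=d_{v_n}(s,t)$.

As in [5, 7], the distance between two spatial trees is the infimum, over correspondences $\mathcal C$ that pair the roots, of
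$$\sup_{(x,x'),(y,y')\in\mathcal C}|d_{\mathcal T}(x,y)-d_{\mathcal T'}(x',y')|+\sup_{(x,x')\in\mathcal C}|\phi(x)-\phi'(x')|.$$
The next result was stated in [5] for almost every Brownian tour. As the general results of [2, 9] also show, no exceptional set is needed.

THEOREM 6.2 (cf. [5], Theorem 8.1). *Suppose that $(v_n,r_n)$ converges uniformly to a tour $(v,r)$, with spatial tree $(\mathcal T,\phi)$. Then:*

(a) *$((\overline T_n,d_n),n^{-1/4}\phi_n)\to(\mathcal T,\phi)$ as spatial trees.*

(b) *$n^{-1/4}\phi_n(\overline T_n)\to\phi(\mathcal T)$ in the Hausdorff metric.*

(c) *The image under $n^{-1/4}\phi_n$ of the uniform law on the vertices of $T_n$ converges weakly to $\mu^{\mathcal T}\circ\phi^{-1}$.*

(d) *$(n^{-1/4}\phi_n(X^n_{n^{3/2}t}))_{t\ge0}$ converges in distribution to $\phi(X^{\mathcal T})$ in $C(\mathbb R_+,\mathbb R^d)$.*

PROOF. Put $\varepsilon_n:=4\|v_n-v\|_\infty+\|r_n-r\|_\infty$. Since $|d_{v_n}-d_v|\le4\|v_n-v\|_\infty$, the correspondence $\{(p_n(t),p(t)):t\in[0,1]\}$ bounds the distances in (a) and (b) by $\varepsilon_n$.

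Define $\eta_n:\overline T_n\to\mathcal T$ by $\eta_n(x):=p(\min p_n^{-1}(x))$. This map preserves the root, and for all $x,y\in\overline T_n$ and $t\in[0,1]$, each of
$$|d_n(x,y)-d_{\mathcal T}(\eta_n(x),\eta_n(y))|,\quad d_{\mathcal T}(\eta_n(p_n(t)),p(t)),\quad|n^{-1/4}\phi_n(x)-\phi(\eta_n(x))| \tag{6.1}$$
is at most $\varepsilon_n$. By the uniform continuity of $\phi$, it follows that
$$\sup_{d_n(x,y)\le n^{-1/2}}|n^{-1/4}\phi_n(x)-\phi(\eta_n(y))|\to0. \tag{6.2}$$

Let $\nu_n$ give mass $\deg(x)/(2n-2)$ to each vertex $x$. The traversal leaves $x$ exactly $\deg(x)$ times, so $\nu_n$ is the empirical law of the points $p_n(k/2n)$, $1\le k\le2n-2$. By (6.1) and the convergence of Riemann sums,
$$\nu_n\circ\eta_n^{-1}\to\mu^{\mathcal T}\qquad\text{weakly}. \tag{6.3}$$
A uniformly chosen endpoint of a uniformly chosen edge has law $\nu_n$, whereas the endpoint farther from the root is uniform on the $n-1$ nonroot vertices. Thus (6.2) and (6.3) imply (c).

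For (d), take $f$, $g=\mathcal Lf$ and $c$ as in Lemma 5.1, and imitate (5.2) on the vertices of $T_n$:
$$g_n:=g\circ\eta_n-\int g\circ\eta_n\,d\nu_n,\qquad f_n(x):=c+\int d_n(x,y)g_n(y)\,\nu_n(dy).$$
Since $\int g\,d\mu^{\mathcal T}=0$, (6.3) gives $\|g_n-g\circ\eta_n\|_\infty\to0$. The convergence of integrals in (6.3) is uniform over the bounded equicontinuous family $\{d_{\mathcal T}(z,\cdot)g(\cdot):z\in\mathcal T\}$. Together with (5.2) and (6.1), this gives $\|f_n-f\circ\eta_n\|_\infty\to0$.

If $x\ne y$ are vertices, then one neighbor of $x$ is a step closer to $y$, and all the others are a step farther away. If $x=y$, then all are farther away. Hence
$$\sum_{x'\sim x}\big(d_n(x',y)-d_n(x,y)\big)=n^{-1/2}\big(\deg(x)-2+2\cdot\mathbf 1_{\{x=y\}}\big).$$
Integrate this against $g_n(y)\nu_n(dy)$, which has total mass zero. With $\Pi_n$ the transition operator of the walk, we obtain the exact identity
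$$n^{3/2}(\Pi_nf_n-f_n)(x)=\frac{2n\,\nu_n(\{x\})}{\deg(x)}\,g_n(x)=\frac n{n-1}\,g_n(x).$$

Theorem 6.1 now shows that $(\eta_n(X^n_{\lfloor n^{3/2}t\rfloor}))_{t\ge0}$ converges in distribution to $X^{\mathcal T}$. Applying $\phi$ and using (6.2), we obtain the convergence in (d) in $D(\mathbb R_+,\mathbb R^d)$. The processes in (d) and their limit are continuous, so it also holds in $C(\mathbb R_+,\mathbb R^d)$. $\square$

For a discrete tour $w_n=(v_n,r_n)$, let $Q_n(w_n)$ be the law of the rescaled walk in (d). For a tour $w=(v,r)$, let $Q(w)$ be the law of $\phi(X^{\mathcal T})$. The map $Q_n$ is measurable, since there are finitely many ordered trees with $n$ vertices and $Q_n$ is continuous in $r_n$ for each of them. The measurability of $Q$, which is needed to define the annealed law, will follow from Theorem 6.2.

THEOREM 6.3 (cf. [5], Theorem 9.1). *Let $M_n$ be laws of normalized discrete tours with $n$ vertices. Suppose that they converge weakly to a law $M_\infty$ carried by tours, such as $M^{(1)}$. Then $Q$ is continuous on a set of full $M_\infty$-measure, and*
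$$M_n(dw)\,Q_n(w)(d\omega)\to M_\infty(dw)\,Q(w)(d\omega)$$
*weakly on $C([0,1],\mathbb R_+)\times C([0,1],\mathbb R^d)\times C(\mathbb R_+,\mathbb R^d)$.*

PROOF. Let $\mathcal W$ be the set of tours in the support of $M_\infty$. By weak convergence, each of them is the limit of a sequence of discrete tours with $n$ vertices. Suppose that $w^k\to w$ in $\mathcal W$. By Theorem 6.2, we can choose $n_k\uparrow\infty$ and discrete tours $w_{n_k}$ within $1/k$ of $w^k$, such that $Q_{n_k}(w_{n_k})$ is within Prohorov distance $1/k$ of $Q(w^k)$. Then $w_{n_k}\to w$. The proof of Theorem 6.2 applies along subsequences, so $Q_{n_k}(w_{n_k})\to Q(w)$. Thus $Q(w^k)\to Q(w)$, and the restriction of $Q$ to $\mathcal W$ is continuous.

By Skorohod's representation theorem, take random tours $w_n\to w$ a.s., with laws $M_n$ and $M_\infty$. Theorem 6.2 gives $\delta_{w_n}\otimes Q_n(w_n)\to\delta_w\otimes Q(w)$ weakly, almost surely. Taking expectations completes the proof. $\square$

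The convergence of tours for conditioned critical branching random walks is due to Janson and Marckert [11]. Combined with it, as in [5], Section 10, Theorem 6.3 gives the scaling limit of the simple random walk on these structures.
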